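# Convexity of level sets of Robin ground states on polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a convex polytope that is not a product of circumsolids, the Robin ground state has a non-convex superlevel set for every parameter $\alpha>0$ outside a set with no finite accumulation point. This extends the main theorem of Andrews, Clutterbuck and Hauer beyond small $\alpha$, proves their Conjecture 2 and disproves their Conjecture 1. The key fact is that, on every convex polytope, quasiconcavity, log-concavity and $C^{1,1}$ regularity of the ground state are equivalent. In the plane we determine all polygons whose ground state is log-concave for every $\alpha>0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex domain. For $\alpha\in\mathbb R$, the Robin ground state $u=u_\alpha>0$ solves
$$\Delta u+\lambda u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega .$$
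Put
$$E(\Omega)=\{\alpha>0:\ \text{all superlevel sets of }u_\alpha\text{ are convex}\}.$$

Polytopes are open, bounded and convex, with closed facets $F_i$ and outer unit normals $\nu_i$. A polytope is a *circumsolid* if some inscribed ball touches every facet. Products are orthogonal products. A boundary point $x$ has *inconsistent normals* if no vector $p$ satisfies $p\cdot\nu_i=1$ for all $F_i\ni x$.

### Known results

Andrews, Clutterbuck and Hauer [1, Theorem 1.2] proved:

> **Theorem (ACH).** If a polytope is not a product of circumsolids, then $u_\alpha$ is not log-concave for all sufficiently small $\alpha>0$.

They obtained non-convex superlevel sets, again for small $\alpha$, when in addition $d=2$ or some point has inconsistent normals [1, Theorem 1.3]. They made two conjectures [1, §10].

* **Conjecture 1.** On every bounded convex domain, $u_\alpha$ is log-concave for all large $\alpha$.
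* **Conjecture 2.** If $d\geq3$ and a polytope is not a product of circumsolids, then $u_\alpha$ has a non-convex superlevel set for all small $\alpha>0$.

Crasta and Fragalà [4] proved Conjecture 1 for uniformly convex $C^m$ domains with $\lfloor m-d/2\rfloor\ge4$. Ye and Zhang [12] recently proved it for uniformly convex $C^{3,1}$ domains. For regular polygons, Chen and Cheng [3] proved concavity of a power of $u_\alpha$ in one direction on the fundamental triangle. To my knowledge, both conjectures have remained open in general.

### New results

A *ridge* is a face of dimension $d-2$. It is *obtuse* if its dihedral angle exceeds $\pi/2$. Consider the condition

**(Sym)** $\Omega$ is symmetric about the bisecting hyperplane of each obtuse dihedral angle.

It holds for regular polytopes, for simplices without obtuse ridges, and for products of these.

**Theorem A.** *For every polytope $\Omega\subset\mathbb R^d$, exactly one of the following holds.*

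1. *$D^2\log u_\alpha<0$ in $\Omega$ for every $\alpha>0$.*
2. *$E(\Omega)\cap(0,A]$ is finite for every $A<\infty$.*

*If $\Omega$ is not a product of circumsolids, then 2 holds. If $\Omega$ satisfies (Sym), then 1 holds.*

So Conjecture 2 is true, and every polytope covered by the ACH theorem is a counterexample to Conjecture 1. Theorem A rests on an equivalence at each fixed parameter.

**Theorem B.** *Let $\Omega$ be a polytope, $\alpha\ne0$, and $g=-\alpha^{-1}\log u_\alpha$. The following are equivalent.*

* *(a) All sublevel sets of $g$ are convex.*
* *(b) On every obtuse ridge, the singular coefficient $c$ in (4) below vanishes identically.*
* *(c) $D^2u_\alpha$ is bounded in $\Omega$.*
* *(d) $D^2g>0$ in $\Omega$.*

For some polytopes there is no exceptional parameter at all.

**Theorem C.** *$E(\Omega)=\emptyset$ if $\Omega$ is a polytope with a point of inconsistent normals, or a parallelogram that is neither a rectangle nor a rhombus.*

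In the plane we also settle the circumsolids, which the ACH theorem leaves out.

**Theorem D.** *A convex polygon satisfies alternative 1 of Theorem A if and only if it satisfies (Sym). These polygons are:*

* *non-obtuse triangles and isosceles triangles;*
* *rectangles, and kites whose two off-axis angles are not obtuse;*
* *edge-transitive polygons, that is, regular polygons and equilateral polygons whose angles alternate between two values.*

**Corollary E.** *For each fixed $\alpha>0$, the bounded convex domains with $\alpha\notin E(\Omega)$ form an open dense set in the Hausdorff metric. In particular, the threshold in [4, 12] cannot be chosen uniformly, even among smooth uniformly convex domains Hausdorff-close to the unit ball.*

The exceptional set in Theorem A cannot be omitted (§8). I do not determine whether it can be infinite, or whether (Sym) is necessary for alternative 1 when $d\ge3$.

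**Methods and credit.** That an odd corner singularity destroys quasiconcavity in the plane is an idea of [1]. We apply it in planes normal to the ridges, and then show that faces of higher codimension cause no further obstruction. Section 3 is a special case of classical corner asymptotics [6]. Section 4 uses a refined Kato inequality in the manner of Stein and Weiss [11]. Section 5 inserts the positive and negative parts of the Hessian into a Bochner identity; a related use of the div–curl form appears in Rohleder [10]. Section 7 lets $\alpha\to-\infty$, where the sharpest corners are known to dominate [8].

## 2. Preliminaries

Besides the ACH theorem and standard elliptic theory, we use the following facts.

* **(F1)** On a bounded Lipschitz domain, $u_\alpha$ is continuous and strictly positive on $\overline\Omega$ for every real $\alpha$ [2, 9].
* **(F2)** On a bounded convex domain, an $H^1$ solution of a Neumann problem for $\Delta$ with bounded interior and boundary data lies in $W^{1,q}$ for all $q<\infty$ [5, Theorem 1.2]. This applies to $u_\alpha$.
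* **(F3)** With the normalisation $\int u_\alpha=1$, the map $\alpha\mapsto(\lambda,u_\alpha)\in\mathbb C\times H^1$ extends holomorphically near each real $\alpha$. This is analytic perturbation of a simple eigenvalue [7, Chapter VII].
* **(F4)** For fixed $\alpha>0$, the eigenvalues converge, and the $L^2$-normalised ground states converge locally uniformly, when bounded convex domains converge in Hausdorff distance [1, Proposition 3.2 and the proof of Corollary 1.4].

Let $\Omega$ be a polytope and let $\Sigma_j$ be the union of its closed faces of codimension at least $j$. The function $u$ is smooth on $\overline\Omega\setminus\Sigma_2$. Put
$$w=\log u,\qquad H=D^2w,\qquad L=\Delta+2\nabla w\cdot\nabla=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,).$$
Repeated indices are summed. Differentiating the equation for $w$ gives
$$\operatorname{tr}H+|\nabla w|^2=-\lambda,\qquad \partial_i(u^2H_{ij})=0,\qquad LH=-2H^2. \tag{1}$$

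On the interior of a facet, $w_\nu=-\alpha$. Hence $H_{\nu\tau}=0$ and $\partial_\nu H_{\tau\tau'}=0$ for tangent vectors $\tau,\tau'$. It follows that $\partial_\nu H_{\nu\nu}=\partial_\nu\operatorname{tr}H=2\alpha H_{\nu\nu}$. Thus
$$\nu\text{ is an eigenvector of }H,\qquad \tfrac12\partial_\nu|H|^2=2\alpha H_{\nu\nu}^2 . \tag{2}$$

## 3. The singular coefficient of a ridge

Near a relative interior point of a ridge with angle $\theta<\pi$, use coordinates $(z,y)\in\mathbb R^2\times\mathbb R^{d-2}$ with $z=(r\cos\varphi,r\sin\varphi)$, in which $\Omega=\{|\varphi|<\theta/2\}$. Put
$$\beta=\pi/\theta>1,\qquad e_n(\varphi)=\cos\big(n\beta(\varphi+\theta/2)\big).$$
Then $e_1=-\sin\beta\varphi$, and the ridge is obtuse exactly when $\beta<2$. Let $K$ be the planar sector $\{0<r<r_0,\ |\varphi|<\theta/2\}$.

**Lemma 1.** *Let $s>0$ with $s/\beta\notin\mathbb Z$. Let $h\in H^1(K)$ be bounded and solve $\Delta h=F$, with zero Neumann data on the straight sides and $|F|\le Mr^{s-2}$. Then for $r\le r_0/2$,*
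$$h=\sum_{0\le n\beta<s}A_nr^{n\beta}e_n+O(r^s).$$
*The $A_n$ and the error constant are bounded by $C(M+\sup|h|)$.*

*Proof.* Put $\mu=n\beta$. The Fourier coefficients satisfy $h_n''+h_n'/r-\mu^2h_n/r^2=F_n$, with $|F_n|\le 2Mr^{s-2}$. A particular solution is
$$p_n(r)=r^\mu\int_{r_*}^r t^{-2\mu-1}\int_0^t\tau^{\mu+1}F_n(\tau)\,d\tau\,dt,$$
where $r_*=0$ if $\mu<s$ and $r_*=r_0$ if $\mu>s$. It satisfies $|p_n|\le 2Mr^s/|s^2-\mu^2|$. Since $h_n$ is bounded, $h_n-p_n=A_nr^\mu$ with $|A_n|r_0^\mu\le C(M+\sup|h|)$. Now sum over $n$. ∎

Let $\gamma=(1/\sin(\theta/2),0)$, so that $\gamma\cdot\nu=-1$ on both facets. Then $U=e^{-\alpha\gamma\cdot z}u$ has zero Neumann data and solves
$$\Delta_zU=F:=-\Delta_yU-2\alpha\gamma\cdot\nabla_zU-(\lambda+\alpha^2|\gamma|^2)U. \tag{3}$$

**Lemma 2.** *Locally uniformly along the relative interior of the ridge,*
$$u(z,y)=u(0,y)(1+\alpha\gamma\cdot z)+c(y)\,r^\beta\sin\beta\varphi+O(r^2), \tag{4}$$
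*where $c:=0$ if $\beta\ge2$. If $c\equiv0$, then $D^2u$ is bounded near each relative interior point of the ridge. For each $y$, the coefficient $c(y)$ is a real-analytic function of $\alpha\in\mathbb R$.*

*Proof.* We allow complex $\alpha,\lambda,u$ and shrink neighbourhoods as needed. All estimates below are uniform when $|\alpha|$, $|\lambda|$ and $\|u\|_{H^1}$ are bounded.

By difference quotients, every $y$-derivative of $U$ is a local $H^1$ solution of the same Neumann problem. So $y\mapsto U(\cdot,y)$ is smooth into $H^1(K)$, and $y\mapsto F(\cdot,y)$ is smooth into $L^2(K)$. The planar De Giorgi estimate then shows that $y\mapsto U(\cdot,y)$ is smooth into $C(\overline K)$. In particular $U_0(y)=U(0,y)$ is smooth.

The function $U-U_0$ solves (3) up to a smooth inhomogeneous term and has zero Neumann data. Schauder estimates on balls of radius comparable to $r$ give, for $0\le s\le2$,
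$$U-U_0=O(r^s)\ \Longrightarrow\ D^j(U-U_0)=O(r^{s-j}),\quad j=1,2. \tag{5}$$
We now apply Lemma 1 three times. Each conclusion also holds for the $y$-derivatives of $U$.

1. By (5) with $s=0$, we have $F=O(r^{-1})$. Hence $U-U_0=O(r)$.
2. Now $F=O(1)$. Hence $U-U_0=O(r^s)$ for a fixed $s\in(1,\min(\beta,2))$.
3. Now $F=F_0(y)+O(r^{s-1})$ for a smooth function $F_0$. Apply Lemma 1 to $U-F_0r^2/4$, with an admissible exponent in $(2,s+1]$.

Since $2\beta>2$, the result is $U=U_0+c\,r^\beta\sin\beta\varphi+O(r^2)$. This gives (4). If $c\equiv0$, then (5) with $s=2$ bounds $D^2u$.

For an obtuse ridge, fix $\varphi_0\in(0,\theta/2)$. By (4),
$$c(y)=\frac{u(r,\varphi_0,y)-u(r,-\varphi_0,y)}{2r^\beta\sin\beta\varphi_0}+O(r^{2-\beta}). \tag{6}$$
By (F3) and interior estimates, the quotient is holomorphic in $\alpha$ near each real point. The error is locally uniform in $\alpha$, so $c(y)$ is holomorphic there too. ∎

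**Lemma 3.** *In Theorem B, each of (a) and (c) implies (b).*

*Proof.* Suppose $c(y)\ne0$ on an obtuse ridge. Since $1<\beta<2$, (4) rules out (c).

On the plane with this value of $y$,
$$\tilde u:=\operatorname{sgn}(\alpha)\,u=C_0+mz_1+\psi(z)+O(|z|^2),$$
where $m>0$ and $\psi$ is a nonzero multiple of $\operatorname{Im}(z_1+iz_2)^\beta$. The function $t\mapsto\psi(1,t)$ on $|t|<\tan(\theta/2)$ is odd and has nonzero third derivative at $0$. So it is not concave. Choose $t_\pm$, with midpoint $t_0$, such that
$$\kappa:=\tfrac12\big(\psi(1,t_+)+\psi(1,t_-)\big)-\psi(1,t_0)>0 .$$
For small $\varepsilon>0$ the points
$$z_\pm=\big(\varepsilon-\varepsilon^\beta\psi(1,t_\pm)/m,\ \varepsilon t_\pm\big)$$
lie in the sector, and
$$\tilde u(z_\pm)=C_0+m\varepsilon+o(\varepsilon^\beta),\qquad \tilde u\Big(\frac{z_++z_-}2\Big)=C_0+m\varepsilon-\kappa\varepsilon^\beta+o(\varepsilon^\beta).$$
So $\tilde u$ has a non-convex superlevel set. As $g$ is a decreasing function of $\tilde u$, (a) fails. ∎

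## 4. Faces of codimension at least three are removable

**Proposition 4.** *If (b) holds, then $H\in L^q(\Omega)$ for all $q<\infty$, and $\nabla H\in L^2(\Omega)$. In particular $w\in C^1(\overline\Omega)$.*

*Proof.* Put $f=(1+|H|^2)^{1/2}$. By Lemma 2, $f$ and $\nabla w$ are locally bounded on $\overline\Omega\setminus\Sigma_3$. By (F1) and (F2), $u$ is bounded above and below by positive constants, and $\nabla w\in L^q$ for all $q<\infty$. Let $\delta=\operatorname{dist}(\cdot,\Sigma_3)$, with $\delta\equiv1$ if $d=2$. Then $|\Omega\cap\{\delta<r\}|\le Cr^3$.

**Step 0: cutoffs.** Call a function $G\ge0$ *admissible* if it is locally bounded on $\overline\Omega\setminus\Sigma_3$ and $\int_{\{\delta<r\}}G=o(r^2)$. The second condition holds whenever $G\in L^3$. For admissible $G$ there are Lipschitz functions $0\le\eta_n\le1$, vanishing near $\Sigma_2$, such that
$$\eta_n\to1\ \text{ off }\Sigma_2,\qquad \int_\Omega G|\nabla\eta_n|^2\to0. \tag{7}$$
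To construct them, first cut off linearly in $\delta$ on $\{r<\delta<2r\}$. This costs $o(1)$ as $r\to0$. On $\{\delta\ge r\}$ the function $G$ is bounded, so a logarithmic cutoff around the codimension-two set $\Sigma_2$ has arbitrarily small cost.

**Step 1: an $L^2$ estimate.** We construct a bounded vector field $X$ with $|\nabla X|\le C/\delta$ and $X\cdot\nu_i=1$ on $F_i\setminus\Sigma_3$.

Let $d_k$ be the distance to the hyperplane of $F_k$. For each pair $I=\{i,j\}$ such that $F_i\cap F_j$ is a ridge, choose $X_I$ with $X_I\cdot\nu_i=X_I\cdot\nu_j=1$, and put $m_I=\min_{k\notin I}d_k$. The function $m=\sum_I m_I$ is continuous, piecewise affine and positive on $\overline\Omega\setminus\Sigma_3$. Hence $m\ge\delta/C$. On $F_i$ we have $m_I=0$ unless $i\in I$. So $X=m^{-1}\sum_I m_IX_I$ has the required properties.

Let $\phi$ be Lipschitz and vanish near $\Sigma_2$. Test $\partial_i(u^2H_{ij})=0$ with $\phi^2(\nabla w+\alpha X)$. This field is tangent to the facets, so by (2) there is no boundary term. Young's inequality gives
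$$\int\phi^2f^2\le C\int\Big(\phi^2\delta^{-2}+(1+|\nabla w|^2)|\nabla\phi|^2\Big).$$
Since $1+|\nabla w|^2$ is admissible, this extends to every Lipschitz $\phi$.

Take for $\phi$ a cutoff of a ball $B_r$ or of $\{\delta<r\}$, with $r$ small. We have $\int_{B_r}\delta^{-2}\le Cr^{d-2}$ and $\int_{\{\delta<r\}}\delta^{-2}\le Cr$. Hölder's inequality then gives, for every $\varepsilon>0$,
$$\int_{B_r\cap\Omega}f^2\le C_\varepsilon r^{d-2-\varepsilon},\qquad \int_{\{\delta<r\}}f^2\le C_\varepsilon r^{1-\varepsilon}. \tag{8}$$

There are two consequences. First, $\int_{\{\delta<r\}}f^p\le C_\varepsilon r^{3-p-\varepsilon}$ for $0<p<1$. So **$f^p$ is admissible for $0<p<1$.**

Second, for every $\varepsilon>0$ and $\phi\in H^1(\Omega)$,
$$\int_\Omega f\phi^2+\int_{\partial\Omega}\phi^2\le\varepsilon\int_\Omega|\nabla\phi|^2+C_\varepsilon\int_\Omega\phi^2. \tag{9}$$
This is Morrey's classical argument. By (8), the measure $\mu$ on the left satisfies $\mu(B_r)\le Cr^{d-3/2}$. For smooth $\phi$ on a cube $Q$ of side $r$, the Riesz potential estimate and Cauchy–Schwarz give
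$$|\phi(x)-\phi_Q|^2\le Cr^{1/4}\int_Q|\nabla\phi(y)|^2|x-y|^{7/4-d}\,dy,$$
where $\phi_Q$ is the mean. Hence $\int_Q\phi^2d\mu\le Cr^{1/2}\int_Q|\nabla\phi|^2+C_r\int_Q\phi^2$. Extend $\phi$ to $\mathbb R^d$ and sum over a fine grid to get (9).

**Step 2: a Kato inequality.** For a symmetric matrix $A$ and a unit vector $e$,
$$|A|^2\ge(1+1/d)|Ae|^2-(\operatorname{tr}A)^2 .$$
Taking $e$ as the first basis vector, this follows from $A_{11}^2\le d\big((\operatorname{tr}A)^2+\sum_{i>1}A_{ii}^2\big)$.

Apply it to $A=D^2(\partial_jw)$, whose trace is $-2(H\nabla w)_j$, with $e$ parallel to $\nabla f$. Summing over $j$ gives
$$|\nabla H|^2\ge(1+1/d)|\nabla f|^2-4|H\nabla w|^2.$$
By (1), we have $|\nabla w|^2\le Cf$ and
$$\tfrac12Lf^2=|\nabla H|^2-2\operatorname{tr}H^3. \tag{10}$$
Together with (2), this yields
$$fLf\ge \tfrac1d|\nabla f|^2-Cf^3\ \text{ in }\Omega,\qquad |\partial_\nu f|\le2|\alpha| f\ \text{ on }\partial\Omega\setminus\Sigma_2. \tag{11}$$

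**Step 3: iteration.** Fix $p=1-\frac1{2d}$ and $q\ge2$. For $M>1$ put
$$G=f^{p/2}\min(f,M)^{(q-p)/2}.$$
Almost everywhere, $\nabla(G^2/f)=(s-1)G^2f^{-2}\nabla f$ with $s\in\{p,q\}$. In both cases $s-1+\frac1d\ge\frac1{2d}$.

Let $\eta$ be Lipschitz and vanish near $\Sigma_2$. Multiply (11) by $u^2\eta^2G^2/f^2$, integrate by parts and use Young's inequality:
$$\int\eta^2G^2f^{-2}|\nabla f|^2\le C\Big(\int G^2|\nabla\eta|^2+\int f(\eta G)^2+\int_{\partial\Omega}(\eta G)^2\Big).$$
Since $|\nabla G|\le \frac q2G|\nabla f|/f$, inequality (9) lets us absorb the last two terms:
$$\int|\nabla(\eta G)|^2\le C_q\int G^2\big(\eta^2+|\nabla\eta|^2\big).$$
Here $C_q$ does not depend on $M$.

Because $G^2\le M^{q-p}f^p$ is admissible, we may take $\eta=\eta_n$ from (7). Let $n\to\infty$ and then $M\to\infty$. We find that $f\in L^q$ implies $f^{q/2}\in H^1$. Starting from $q=2$ and using the Sobolev embedding repeatedly, we get $f\in H^1$ and $f\in L^q$ for all $q<\infty$.

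In particular $f^2$ is admissible. Testing (10) with $u^2\eta_n^2$ gives
$$\int\eta_n^2|\nabla H|^2\le C\Big(\int f^2|\nabla\eta_n|^2+\int f^3+\int_{\partial\Omega}f^2\Big).$$
The right side stays bounded, so $\nabla H\in L^2$. ∎

## 5. The sign of the Hessian

**Proof of Theorem B.** Clearly (d) implies (a). By Lemma 3, it remains to show that (b) implies (c) and (d).

For a symmetric matrix field $A$ put
$$(\mathsf CA)_{ikj}=\partial_iA_{kj}-\partial_kA_{ij},\qquad(\mathsf DA)_j=u^{-2}\partial_i(u^2A_{ij}).$$
For two smooth symmetric fields $A,B$ define
$$Y_i=u^2\big(A_{ij}(\mathsf DB)_j-A_{kj}\partial_kB_{ij}\big).$$
Direct differentiation gives
$$\operatorname{div}Y=u^2\Big(\mathsf DA\cdot\mathsf DB+\tfrac12\,\mathsf CA\cdot\mathsf CB-\nabla A\cdot\nabla B+2\operatorname{tr}(HAB)\Big). \tag{12}$$
Suppose that $\nu$ is an eigenvector of both $A$ and $B$ along each facet. In $Y\cdot\nu$ the normal derivatives cancel. Each term with a tangential derivative contains $A_{\nu\tau}$ or a tangential derivative of $B_{\nu\tau}$, and so vanishes. What remains is
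$$Y\cdot\nu=-2\alpha u^2A_{\nu\nu}B_{\nu\nu}. \tag{13}$$

Integrate (12) against a Lipschitz cutoff vanishing near $\Sigma_2$, using (13). The resulting identity involves only first derivatives of $A$ and $B$, and it remains valid for fields that are locally Lipschitz on $\overline\Omega\setminus\Sigma_2$. To see this, localise, extend the mixed components oddly across the facet and the others evenly, and mollify.

Write $H=P-N$, where $P,N\ge0$ are the spectral positive and negative parts of $H$. They are Lipschitz functions of $H$, and they have four properties.

* $PN=0$, so $\operatorname{tr}(HPN)=0$.
* By (2), $\nu$ is an eigenvector of $P$ and $N$ on the facets, and $P_{\nu\nu}N_{\nu\nu}=0$.
* Since $\mathsf CH=0$ and $\mathsf DH=0$, we have $\mathsf CP=\mathsf CN$ and $\mathsf DP=\mathsf DN$.
* $\nabla P\cdot\nabla N\le0$ almost everywhere, because
$$(P(x)-P(x'))\cdot(N(x)-N(x'))=-P(x)\cdot N(x')-P(x')\cdot N(x)\le0 .$$

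Take $A=P$, $B=N$, and the cutoffs (7) for $f^2$. Then
$$\int\eta_nu^2\Big(|\mathsf DP|^2+\tfrac12|\mathsf CP|^2\Big)\le-\int Y\cdot\nabla\eta_n\le C\,\|f\nabla\eta_n\|_2\,\|H\|_{H^1}\longrightarrow0,$$
by Proposition 4. So $\mathsf CA=0$ and $\mathsf DA=0$ for both $A=P$ and $A=N$.

Differentiating $\mathsf DA=0$ and using $\mathsf CA=0$ gives $LA=-2HA$. Hence $P$ and $N$ are smooth in $\Omega$, with $LP=-2P^2$ and $LN=2N^2$. For each fixed unit vector $e$, therefore,
$$A_{ee}\geq 0,\qquad |LA_{ee}|=2|Ae|^2\le2|A|\,A_{ee}.$$
By the strong maximum principle, **$A_{ee}$ is either positive everywhere in $\Omega$ or identically zero.**

By Proposition 4, $g\in C^1(\overline\Omega)$, so
$$\nabla g\cdot\nu_i=1\quad\text{on the closed facet }F_i. \tag{14}$$
At any boundary point, the direction $-\nabla g$ thus enters $\Omega$ and decreases $g$. So $g$ has an interior minimum. The negative part of $D^2g=-H/\alpha$ vanishes there, and hence everywhere. Thus $g$ is convex. It follows that $|H|\le|\operatorname{tr}H|\le|\lambda|+|\nabla w|^2$ is bounded, which is (c).

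If (d) failed, then $g_{ee}\equiv0$ for some unit vector $e$. By convexity $D^2g\,e\equiv0$, so $\partial_eg$ is constant. The constant is $0$, by evaluation at the minimum. But at a vertex maximising $e\cdot x$ we have $e=\sum c_i\nu_i$, with $c_i\ge0$ and the sum over the facets at that vertex. There (14) gives $\partial_eg=\sum c_i>0$, a contradiction. ∎

**Proof of Theorem A.** Let $Z$ be the set of real $\alpha$ for which (b) holds. By Lemma 2, it is the common zero set of a family of real-analytic functions on $\mathbb R$. So either $Z=\mathbb R$, or $Z$ meets every compact interval, including $[0,A]$, in a finite set.

By Theorem B, $E(\Omega)=Z\cap(0,\infty)$, and these two cases give alternatives 1 and 2. If $\Omega$ is not a product of circumsolids, the ACH theorem excludes alternative 1. Under (Sym), uniqueness makes $u_\alpha$ even in $\varphi$ at each obtuse ridge, so $c\equiv0$ by (6). ∎

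**Proof of Corollary E.** We have $\alpha\notin E(\Omega)$ exactly when $u(x')<\min(u(x),u(x''))$ for some interior points with $x'\in[x,x'']$. By (F4), this is an open condition.

For density, approximate a given domain by a polytope. Cut off a tiny neighbourhood of a vertex by a hyperplane whose normal is orthogonal to no $\nu_i$. The resulting polytope $\Omega'$ is not a nontrivial product. It is not a circumsolid either: at most one inscribed ball touches all the old facets, and a small cut misses that ball.

So $E(\Omega')$ is discrete. Since $E(s\Omega')=s^{-1}E(\Omega')$, we have $\alpha\notin E(s\Omega')$ for values of $s$ arbitrarily close to $1$. The last assertion follows because smooth uniformly convex domains are dense. ∎

## 6. Failure for every parameter

In the next two lemmas, $\alpha\neq0$ and the conditions of Theorem B hold.

**Lemma 5.** *$\nabla g(\Omega)\subset\Pi:=\{p:\ p\cdot\nu_i<1\text{ for all }i\}$.*

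*Proof.* Let $p\in\partial\Pi$, say $p\cdot\nu_i=1$. Let $x$ minimise $g(x)-p\cdot x$ over $F_i$. Then
$$\nabla g(x)-p=c_i\nu_i-\sum_{j\ne i,\ x\in F_j}c_j\nu_j,\qquad c_i\in\mathbb R,\quad c_j\ge0.$$
Take the scalar product with $\nabla g(x)-p$ and use (14). This gives $|\nabla g(x)-p|^2\le0$, so $p$ is attained at the boundary point $x$. By (d), it is not attained in $\Omega$. Thus the connected set $\nabla g(\Omega)$ misses $\partial\Pi$, and it contains $0$. ∎

**Lemma 6.** *Let $d=2$, let $B$ be an obtuse vertex, and let $\sigma$ be the reflection in its bisector. Let $T\subset\Omega\cap\sigma\Omega$ be a Lipschitz domain, with outer normal $n$, that coincides near $B$ with one half of the corner. Let $D=\pm(g-g\circ\sigma)$. If at all but finitely many points of $\partial T$ either $D\ge0$ or $\partial_nD\ge0$, then $D\equiv0$ in $T$.*

Note that $D=0$ on the bisector, and $\partial_nD=0$ on boundary segments common to $\Omega$ and $\sigma\Omega$.

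*Proof.* We have $\operatorname{div}\big(u\,(u\circ\sigma)\nabla D\big)=0$. Testing with the negative part of $D$, and using $D(B)=0$, gives $D\ge0$. Suppose $D\not\equiv0$. Then $D>0$ in $T$.

Use polar coordinates at $B$ in which $T$ is locally $\{0<\varphi<\theta/2\}$. The equation reads $\Delta D+b\cdot\nabla D=0$, where $b=\nabla(w+w\circ\sigma)$ is Lipschitz and tangent to the bisector along it. Fix $s\in(\beta,2)$ and put $\psi=r^s\sin\beta\varphi$. Then
$$\Delta\psi=(s^2-\beta^2)\psi/r^2,\qquad |b\cdot\nabla\psi|\le C\psi/r .$$
So $\psi$ is a subsolution for $r\le r_1$, if $r_1$ is small. It satisfies the same conditions as $D$ on the two straight sides.

Hopf's lemma at the two ends of the arc $r=r_1$ gives $D\ge\kappa\psi$ on that arc, for some $\kappa>0$. By comparison, $D\ge\kappa\psi$ for $r\le r_1$. But $D\in C^{1,1}$, and $\nabla D(B)=0$ by (14). Hence $D=O(r^2)$, a contradiction. ∎

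**Proof of Theorem C.** Suppose $\alpha\in E(\Omega)$. Then (14) shows that every point has consistent normals. This proves the first statement.

Now let $\Omega$ be the parallelogram spanned by $le$ and $l'e'$ from the obtuse vertex $B=0$, where $e,e'$ are unit vectors and $l>l'$. Let $T$ be the triangle with vertices $0$, $l'e'$ and $l'(e+e')$, and let $D=g-g\circ\sigma$.

One side of $T$ lies on the bisector, and one is common to $\partial\Omega$ and $\partial(\sigma\Omega)$. The third lies in $\partial\Omega$. Its relative interior is reflected into $\Omega$, and its reflected normal $\sigma n$ is a facet normal of $\Omega$. On this side Lemma 5 gives
$$\partial_nD(x)=1-\sigma n\cdot\nabla g(\sigma x)>0 .$$
But Lemma 6 then gives $D\equiv0$, a contradiction. ∎

## 7. Proof of Theorem D

Every listed polygon satisfies (Sym), and hence alternative 1. Conversely, assume alternative 1. We show that $\Omega$ is on the list.

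A polygon with no obtuse vertex is a non-obtuse triangle or a rectangle. So assume there is an obtuse vertex. By Theorem A, $\Omega$ then has an incircle, which we take to be the unit circle about $0$. Thus $\Pi=\Omega$. By the proof of Theorem A we have $Z=\mathbb R$, so the conditions of Theorem B also hold for all **negative** $\alpha$.

### 7.1 Notation

For a vertex $B$, let $2a_B$ be the exterior angle and put $t_B=\tan a_B$. Then:

* $\sum_B a_B=\pi$ and $|B|=1/\cos a_B$;
* $B$ is obtuse exactly when $t_B<1$, and its bisector is the line $\mathbb RB$;
* an edge $BB'$ has length $t_B+t_{B'}$ and subtends the angle $a_B+a_{B'}$ at $0$.

In particular, the cyclic sequence of angles determines the polygon.

Let $a=\max_B a_B$, $t=\tan a$ and $\rho=1/\cos a$. Let $V$ be the set of vertices with $a_B=a$. These are the points of $\overline\Omega$ of maximal norm $\rho$.

For $v\in V$ put $\ell_v(x)=v\cdot(x-v)$. This function is negative on $\overline\Omega\setminus\{v\}$ and equals $-t|x-v|$ on the two edges at $v$. A vertex $B\ne v$ has angular distance at least $a+a_B$ from $v$. Therefore
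$$\ell_v(B)\le-t(t+t_B),\quad\text{with equality exactly when $B$ is adjacent to }v. \tag{15}$$

### 7.2 The limit $\alpha\to-\infty$

For $\alpha=-k<0$ write $u=e^{kg_k}$, normalised by $\max g_k=0$. The function $g_k$ is convex. By Lemma 5, $\nabla g_k\in\overline\Omega$, and by (14), $\nabla g_k(v)=v$ for $v\in V$.

Write $-\lambda=k^2\rho^2+\varepsilon_k$. For $v\in V$, let $\Gamma_v$ be the union of the closed edges not containing $v$. Green's identity for $u$ and $e^{k\ell_v}$ gives
$$\varepsilon_k\int_\Omega e^{k(g_k+\ell_v)}=k\int_{\Gamma_v}(1-v\cdot\nu)\,e^{k(g_k+\ell_v)}. \tag{16}$$
Since $1-v\cdot\nu>0$ on $\Gamma_v$, we get $\varepsilon_k>0$. The equation for $g_k$ is
$$k\Delta g_k=\varepsilon_k+k^2\big(\rho^2-|\nabla g_k|^2\big)\ \ge\ \varepsilon_k. \tag{17}$$
As $\int\Delta g_k=|\partial\Omega|$, we obtain $\varepsilon_k=O(k)$ and $\int(\rho^2-|\nabla g_k|^2)\to0$.

Pass to a subsequence along which $g_k\to g_\infty$ uniformly. Gradients of convex functions then converge almost everywhere, so $\nabla g_\infty\in V$ almost everywhere. For each $v\in V$ we have $g_\infty\ge g_\infty(v)+\ell_v$, and convexity gives equality wherever $\nabla g_\infty=v$. Hence
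$$g_\infty=\max_{v\in V}\big(g_\infty(v)+\ell_v\big).$$
Call $v\in V$ a *top* vertex if $g_\infty(v)=0$. There is at least one. Taking logarithms in (16) gives, for **every** $v\in V$,
$$\Lambda:=\lim\frac{\log\varepsilon_k}k=\max_{\Gamma_v}(g_\infty+\ell_v)-\max_{\overline\Omega}(g_\infty+\ell_v). \tag{18}$$

**Claim 1.** *If $g_\infty$ is affine with gradient $v$ near an obtuse vertex $B$, then $v\in\mathbb RB$.*

Otherwise, let $T$ be a small half-sector at $B$ on the same side of the bisector as $v$. On its arc, $g_\infty-g_\infty\circ\sigma$ is a positive multiple of the distance to the bisector. The convergence of $g_k$ is uniform. By convexity it is also $C^1$ near the point where the arc meets the bisector. So for large $k$ we have $g_k-g_k\circ\sigma>0$ on the arc away from that point. This contradicts Lemma 6.

**Claim 2.** *Let $B$ be adjacent to a top vertex $v$. If $B\in V$, then $B$ is top. If $B\notin V$ is obtuse, then its other neighbour is top.*

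Apply (18) to $v$. The second maximum is $0$. The first is attained at a vertex other than $v$, so (15) gives $\Lambda\le-2t^2$.

Suppose $B\in V$ is not top. Then $\max_{\overline\Omega}(g_\infty+\ell_B)<0$, while $g_\infty+\ell_B=-2t^2$ at $v\in\Gamma_B$. So (18) applied to $B$ gives $\Lambda>-2t^2$, a contradiction.

Suppose $B\notin V$ is obtuse and its other neighbour is not top. Then (15) shows that $g_\infty=\ell_v$ near $B$. Since $v\notin\mathbb RB$, this contradicts Claim 1.

### 7.3 The case $t<1$

Here all vertices are obtuse. Going around the polygon with Claim 2, we see that all points of $V$ are top. Moreover, consecutive points of $V$ are either adjacent or separated by a single vertex $B$. Define their *gap* $s$ to be $0$ in the first case and $t_B$ in the second. Evaluating (18) at a neighbour of $v$ gives
$$\Lambda\ge-2t(t+s)\quad\text{for every gap }s. \tag{19}$$
If all gaps are equal, $\Omega$ is edge-transitive. So suppose that some $v\in V$ has gaps $s>s'$ in the directions of its edges $F$ and $F'$, respectively. We will contradict (19).

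Let $x\in F$ and $x'\in F'$ be the points at distances $t+s$ and $t+s'$ from $v$. On the quadrilateral $Q$ with vertices $0,x,v,x'$ we have $g_\infty=\ell_v$. Choose coordinates so that $v=(1,-t)$, and $F,F'$ have normals $\nu=(1,0)$ and $\nu'=(\cos2a,-\sin2a)$. Put
$$h=u\,(1-\nu'\cdot\nabla g_k)=u-k^{-1}\partial_{\nu'}u .$$
Then $0\le h\le Cu$, $\Delta h=(k^2\rho^2+\varepsilon_k)h$, and $h=0$ on $F'$. On $F$ we have $\partial_{12}g_k=0$, so
$$\partial_1h=kh-u\cos2a\;\partial_{11}g_k,\qquad \partial_2h=k(\partial_2g_k)h+u\sin2a\;\partial_{22}g_k. \tag{20}$$
Since $\cos2a>0$, we get $\partial_\nu h\le kh$ on $F$.

*A barrier.* For $|p|=\rho$ put
$$M(p)=\max_{y\in\{0,x,x'\}}(v-p)\cdot(y-v).$$
At $p=-v$ the three values are $-2\rho^2$, $-2t(t+s)$ and $-2t(t+s')$. The last is strictly the largest. Rotate $p$ slightly from $-v$ towards $x'-v$. Then
$$M:=M(p)<-2t(t+s'),\qquad m:=-p\cdot\nu>1.$$
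Define
$$\Psi(y)=e^{kp\cdot(y-v)}+\frac{m+1}{m-1}\,e^{k(p+2m\nu)\cdot(y-v)} .$$
It satisfies $\Delta\Psi=k^2\rho^2\Psi$, and $\partial_\nu\Psi=k\Psi$ on $F$. In $\Omega$ it is comparable to its first term, uniformly in $k$.

The ratio $h/\Psi$ is a subsolution for $\Delta+2\nabla\log\Psi\cdot\nabla$. It vanishes on $F'$ and has nonpositive normal derivative on $F$. By the maximum principle and Hopf's lemma, its maximum over $Q$ is attained on $[0,x]\cup[0,x']$. On these segments $h\le e^{k(\ell_v+o(1))}$. Therefore
$$h(y)\le e^{k(M+\rho|y-v|+o(1))}\quad\text{in }Q. \tag{21}$$

*The contradiction.* Fix a small $r>0$. Choose a smooth $\phi\ge0$ supported in $B_r(v)\setminus F'$, with $\partial_1\phi=0$ on $F$ and $\int_F\phi>0$. Then
$$\int_F\phi\,\partial_1h=\int_\Omega(\phi\Delta h-h\Delta\phi),\qquad\int_F\phi\,\partial_2h=-\int_Fh\,\partial_2\phi .$$
With (20), these give $\int_F\phi\,u\,\Delta g_k\le Ck^2\sup h$. By (17),
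$$\varepsilon_k\inf u\le Ck^3\sup h,$$
where the infimum and supremum are over $\Omega\cap B_r(v)$. As $v$ is top, $\inf u\ge e^{-k(\rho r+o(1))}$. So (21) gives $\Lambda\le M+2\rho r$. Letting $r\to0$ contradicts (19) for the gap $s'$.

### 7.4 The case $t\ge1$

Let $W\supset V$ be the set of non-obtuse vertices. Since there is also an obtuse vertex, $|W|\le3$. The set $W$ divides $\partial\Omega$ into arcs. By Claim 2, an arc starting at a top vertex either is one edge, or consists of two edges and ends at another top vertex. Any two points of $W$ are joined by an arc, so by Claim 2 all points of $V$ are top.

**If $V=\{v\}$,** then $g_\infty$ is affine. By Claim 1 there is only one obtuse vertex $B$, and it lies on $\mathbb Rv$. Both neighbours of $v$ are non-obtuse. So $\Omega$ is a quadrilateral whose diagonal $vB$ bisects the angles at both ends. This is a kite on the list.

**If $V=\{v,v'\}$,** every arc has an endpoint in $V$. So an obtuse vertex $B$ has neighbours $v$ and $v'$, and there is at most one further vertex. The sequence of angles is symmetric about $B$. Thus $\Omega$ is an isosceles triangle or a kite on the list.

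**If $V=\{v_1,v_2,v_3\}$,** let $B$ be an obtuse vertex, lying between $v_1$ and $v_2$. Let $a'$ be half the exterior angle of the vertex between $v_2$ and $v_3$, or $0$ if there is none. Define $a''$ in the same way for $v_1$ and $v_3$.

It suffices to prove $a'=a''$. Applied to every obtuse vertex, this shows that $\Omega$ is a kite on the list or an edge-transitive hexagon.

Suppose instead, after relabelling, that $\omega=a''-a'>0$. Note that $\omega<a$. Place $B$ at polar angle $0$ and $v_1$ at polar angle $a+a_B$. Then $v_3$ and $\sigma v_3$ have polar angles $\pi+\omega$ and $\pi-\omega$.

Let $T$ be the upper half of $\Omega\cap\sigma\Omega$. Apart from the axis and the sides common to both polygons, $\partial T$ consists of:

* a side $S'\subset\partial(\sigma\Omega)$, present only if $a'>0$, whose normal $n'$ has polar angle $\pi-\omega-a$;
* a side $S''\subset\partial\Omega$, whose normal $n''$ has polar angle $\pi+\omega-a$.

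The side $S'$ covers the polar angles $[\pi-a-a'',\pi-a]$, and $S''$ covers $[\pi-a,\pi]$.

We need the limits of the gradients on these sides. If $y_k\to y$ and $\nabla g_k(y_k)\to p$, then $p\in\overline\Omega$, and $p$ is a subgradient at $y$ of $g_\infty=\max_v\ell_v$ on $\overline\Omega$. For $y\in\Omega$, this places $p$ in the convex hull of the *active* vertices $v$, those with $\ell_v(y)=g_\infty(y)$. Suppose instead that $y$ lies in an open edge at $v$ and only $v$ is active. Then $p=v+\kappa\nu$ with $\kappa\ge0$, and $p\cdot\nu\le1$ forces $p=v$.

On $S'$ only $v_1$ and $v_3$ can be active. Its endpoints lie in open edges of $\Omega$ at $v_1$ and $v_3$, where only that vertex is active. So all limits of $\nabla g_k$ on $S'$ lie in $[v_1,v_3]$.

On $S''$ only $\sigma v_3$ is active for $g_\infty\circ\sigma$. Its endpoints lie in the two open edges of $\sigma\Omega$ at $\sigma v_3$. So $\nabla(g_k\circ\sigma)\to\sigma v_3$ uniformly on $S''$.

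Since $\rho\cos a=1$, and $a'>0$ whenever $S'$ is present,
$$n'\cdot v_1=\rho\cos(a+2a')<1,\qquad n'\cdot v_3=\rho\cos(a+2\omega)<1,$$
$$n''\cdot\sigma v_3=\rho\cos(a-2\omega)>1 .$$
Hence, for large $k$, the function $D=g_k\circ\sigma-g_k$ satisfies
$$\partial_nD=1-n'\cdot\nabla g_k>0\ \text{ on }S',\qquad \partial_nD=n''\cdot\nabla(g_k\circ\sigma)-1>0\ \text{ on }S''.$$
Lemma 6 gives $D\equiv0$, a contradiction. This proves Theorem D. ∎

## 8. Exceptional parameters do occur

**Proposition 7.** *There is a quadrilateral that is not a product of circumsolids and has $E(\Omega)\ne\emptyset$.*

*Proof.* For small $(s,\vartheta)$, let $Q(s,\vartheta)$ be the quadrilateral with a fixed corner of angle $2\pi/3$ at $B$, edges of lengths $1\pm s$ at $B$, and angles $4\pi/9\pm\vartheta$ at the two neighbours of $B$. Its only obtuse vertex is $B$. Its mirror image in the bisector at $B$ is $Q(-s,-\vartheta)$.

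Follow a small half-circle in the parameter plane from $(s_0,0)$ to $(-s_0,0)$. No quadrilateral on this path satisfies (Sym). Only finitely many have an incircle, because equality of the sums of opposite sides is an analytic condition and fails at $(s_0,0)$. Indeed, a quadrilateral with an incircle and with equal angles at the neighbours of $B$ is symmetric.

By Theorems A and D, we can choose $\alpha>0$ outside the sets $E$ of these finitely many quadrilaterals. For the $L^2$-normalised ground state, the coefficient $c$ at $B$ is continuous along the path, by (F4) and the uniform estimate (6). It takes opposite values at the two ends, so it vanishes for some $Q$ on the path. By Theorem B, $\alpha\in E(Q)$. By the choice of $\alpha$, this $Q$ has no incircle, and it is not a rectangle. ∎
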